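\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\chr}{char}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title[Preservers of zeros of multilinear polynomials]{Linear preservers of zeros of multilinear polynomials on matrix algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a nonzero multilinear polynomial of degree $d\ge2$, and let $F$ be a field with more than two elements. We show that every bijective linear map on $M_n(F)$, $n\ge3$, that preserves zeros of $f$ is standard, provided that $f$ is not an identity of $M_{n-1}(F)$. The same holds if $n\ge4$ and $d\le2n-2$, a bound that is optimal in characteristic $2$, and also if $d<2n$ and the characteristic does not divide $2n$. Nothing is assumed about the image of $1$. For $3\le d<n$ we dispense with bijectivity as well. In characteristic $0$, for maps preserving scalar matrices, we extend the range to $d\le(n-1)^2$, which is the correct order of magnitude.
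\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a field and let
$$f=\sum_{\sigma\in S_d}\lambda_\sigma x_{\sigma(1)}\cdots x_{\sigma(d)},\qquad d\ge2,$$
be a nonzero multilinear polynomial over $F$. A linear map $\phi$ on $M_n(F)$ \emph{preserves zeros of $f$} if $f(a_1,\dots,a_d)=0$ implies $f(\phi(a_1),\dots,\phi(a_d))=0$. One expects such a map to be \emph{standard}, that is, of the form
\begin{equation}\label{std}
\phi(x)=\alpha\theta(x)+\ell(x)1,
\end{equation}
where $\alpha\in F^*$, $\theta$ is an automorphism or an antiautomorphism, and $\ell$ is a linear functional.

Chebotar, Fong and Lee \cite{CFL} asked for a description of these maps, and conjectured that the bijective ones are standard when $n$ is large compared with $d$ (see the account in \cite{GK}). Guterman and Kuzma \cite{GK} treated, among others, polynomials with $\sum\lambda_\sigma\ne0$, even for nonlinear maps. The strongest result for general $f$ that we know of is due to Alaminos, Bre\v sar, \v Spenko and Villena \cite[Theorem 2.2]{ABSV}: a bijective preserver $\phi$ is standard if
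$$\chr F=0,\qquad n\ne2,4,\qquad d<2n,\qquad \phi(1)\in F1.$$
They suggested that the conditions on the characteristic, on $n=4$ and on $\phi(1)$ might be unnecessary.

In Section 2 we prove the conjecture over every field with more than two elements. Our main result, Theorem \ref{main}, applies to every $f$, of any degree, that is not an identity of $M_{n-1}(F)$. It also covers $d\le2n-2$ for $n\ge4$, and $d<2n$ when $\chr F\nmid2n$ (a condition that includes characteristic $0$). In particular, it contains the theorem of \cite{ABSV} without the restrictions on $n=4$ and $\phi(1)$. If one keeps the assumptions $\chr F=0$ and $\phi(1)\in F1$, then the bound $d<2n$ can be replaced by $d\le(n-1)^2$ for $n\ge5$ (Theorem \ref{quad}).

In Section 3 we describe all linear preservers, bijective or not, for $3\le d<n$. Section 4 contains counterexamples. They show that the assumption on the characteristic in \cite{ABSV} cannot simply be deleted, that $2n-2$ is the best bound valid in all characteristics, and that Theorem \ref{quad} fails in degree $2n^2$.

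The use of algebraic groups in this subject is due to Platonov and \DJ okovi\'c \cite{PD}, and \cite{ABSV} combines their classification with substitutions of matrix units. Related classifications appear in \cite{Gur,BSp}. We also substitute matrix units, but we need a classification only for Theorem \ref{quad}. Elsewhere we work directly with the Lie algebra that stabilizes the linear span of the zeros of $f$. The multilinear forms vanishing on this span are the subject of \cite{BBFI}.

\section{Bijective maps}

Throughout Sections 2 and 3 we assume that $|F|>2$ and $n\ge3$. We write $K$ for an algebraic closure of $F$, and set $V=M_n(K)$ and $m=n-1$. The group $G=GL_n(K)$ acts on $V$ by conjugation. Linear maps on $M_n(F)$ are extended to $V$. For algebraic groups we refer to \cite{Bor}.

\subsection{Remarks on matrix units}

The matrix unit $e_{ij}$ has weight $\ep_i-\ep_j$ with respect to the diagonal torus. We call the weights of this form, including $0$, \emph{small}. A tuple of matrix units is viewed as a directed graph in which $e_{ij}$ is an edge $i\to j$. If $f$ is nonzero on the tuple, then the edges can be ordered into a walk. In that case the graph is connected and its total weight is small.

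A \emph{staircase} consists of the first $d$ terms of
$$e_{11},\ e_{12},\ e_{22},\ e_{23},\ \dots,\ e_{n-1,n},\ e_{nn},$$
possibly after renaming the vertices. Its product is nonzero in only one order. Hence, for $d<2n$, the polynomial $f$ is nonzero on a suitable arrangement of any staircase.

Let $s_d=\sum\sgn(\sigma)x_{\sigma(1)}\cdots x_{\sigma(d)}$. By the Amitsur--Levitzki theorem \cite{AL}, the multilinear identities of $M_m$ of degree $2m$ are exactly the multiples of $s_{2m}$. (For uniqueness over any field, double one loop in $e_{11},e_{12},\dots,e_{mm}$ or in $e_{12},e_{22},\dots,e_{mm},e_{m1}$. This shows that adjacent transpositions change the sign of the coefficients.) We also need the following formula for $z=\operatorname{diag}(z_1,\dots,z_r)$:
\begin{multline}\label{path}
s_{2r-1}(z,e_{12},\dots,e_{r-1,r},e_{r,r-1},\dots,e_{21})_{11}\\
=2\sum_{k<r}(-1)^{k-1}z_k+(-1)^{r-1}z_r.
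\end{multline}
It holds because these edges form only one walk starting at $1$, and $z$ can be inserted at any point of that walk.

Let $Z\subseteq V^{\otimes d}$ be the $K$-span of the tensors $a_1\otimes\dots\otimes a_d$ with $a_s\in M_n(F)$ and $f(a_1,\dots,a_d)=0$. A tuple in $V^d$ is \emph{null} if its tensor lies in $Z$. Null tuples are zeros of $f$, and $Z$ contains all weight vectors whose weight is not small. If $f$ is an identity of $M_m$, then every tuple that is block diagonal with respect to a nontrivial partition of $\{1,\dots,n\}$ is null, as one sees by expanding in matrix units. We call such tuples \emph{split}.

\begin{lemma}\label{inv}
The space $Z$ is invariant under $G$.
\end{lemma}

\begin{proof}
It is invariant under $GL_n(F)$. For a root $\beta=\ep_i-\ep_j$, the matrix $1+te_{ij}$ acts on $V^{\otimes d}$ as $\sum_kt^kE_\beta^{(k)}$, where $E_\beta^{(k)}$ raises weights by $k\beta$. If $Z$ is a sum of weight spaces, then taking $t=1$ shows that it is invariant under every $E_\beta^{(k)}$, and hence under $G$.

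It therefore suffices to separate the small weights. The diagonal matrices over $F$ do this, except that $\alpha$ and $-\alpha$ give the same character when $|F|=3$. In that case let $v_\alpha+v_{-\alpha}\in Z$, and choose a root $\beta=\ep_i-\ep_j$ such that $\alpha+\beta$ is a root. Write $E_{\pm\beta}=E_{\pm\beta}^{(1)}$. Applying $1+e_{ij}$ and taking the components of weights $\pm(\alpha+\beta)$, we get $E_\beta v_\alpha\in Z$. Also $E_{-\beta}v_\alpha\in Z$, since its weight is not small. The same procedure, applied to these two vectors, gives $E_{-\beta}E_\beta v_\alpha\in Z$ and $E_\beta E_{-\beta}v_\alpha\in Z$. Their difference is $v_\alpha$.
\end{proof}

The next lemma extends \cite[Lemma 2.3]{ABSV}.

\begin{lemma}\label{rad}
Suppose that $f$ is not an identity of $M_r(K)$, $r\ge2$. If $f$ vanishes on $M_r(K)$ whenever one of its arguments equals $c$, then $c$ is scalar.
\end{lemma}

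\begin{proof}
The matrices $c$ with this property form a subspace invariant under conjugation. If it contains a nonscalar matrix, then it contains $e_{12}$, and hence all matrices of trace zero. Thus $f(a_1,\dots,a_d)=\prod\tr(a_s)\cdot f(e_{ii},\dots,e_{ii})$ for every $i$. Comparing $i=1$ with $i=2$ shows that $f$ is an identity.
\end{proof}

\subsection{The Lie algebra of the zero set}

Let $\LL$ be the set of all $\delta\in\operatorname{End}V$ such that
$$\delta^{(d)}=\sum_s1\otimes\dots\otimes\delta\otimes\dots\otimes1$$
leaves $Z$ invariant. It is a Lie algebra containing the identity map. By Lemma \ref{inv}, it contains $\ad V$ and is invariant under $G$, so it is a sum of weight spaces. For every $\delta\in\LL$ and every null tuple we have
\begin{equation}\label{der}
\sum_{s=1}^df(a_1,\dots,\delta(a_s),\dots,a_d)=0.
\end{equation}
A bijective preserver $\phi$ satisfies $\phi^{\otimes d}Z=Z$, and therefore $\phi\LL\phi^{-1}=\LL$.

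We note that a map defined over $F$ which is standard over $K$ is standard over $F$. Indeed, suppose that $y\in M_n(F)$ and that $y-\lambda1$ has rank one. Either $y$ is diagonal and $\lambda$ is one of its entries, or some $y_{ij}$ with $i\ne j$ is nonzero and $y_{ij}(y_{kk}-\lambda)=y_{ik}y_{kj}$ for $k\ne i,j$. In both cases $\lambda\in F$. Taking $y=\phi(e_{ij})$ shows that $\ell$ in \eqref{std} is defined over $F$, and then so are $\alpha$ and $\theta$.

Our aim is to verify the following condition.
\begin{equation}\tag{T}\label{T}
\begin{gathered}
\delta(1)\in K1\quad\text{and}\quad\delta(e)\in eV+Ve+K1\\
\text{for all $\delta\in\LL$ and all rank one idempotents $e$.}
\end{gathered}
\end{equation}

\begin{lemma}\label{rigid}
If \eqref{T} holds, then every bijective linear map $\phi$ on $M_n(F)$ that preserves zeros of $f$ is standard.
\end{lemma}

\begin{proof}
If $k$ is the largest dimension of an eigenspace of $v\in V$, then the centralizer of $v$ has dimension at most $nk$. Thus $\dim[V,v]\ge n(n-k)$. For $v=\phi(x)$ we have
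$$[V,v]+Kv\subseteq\LL v=\phi(\LL x).$$
Taking $x=1$, we see that $\phi(1)$ is scalar.

Let $\RR$ be the closed set of all sums of a scalar matrix and a matrix of rank at most one. If $e$ is a rank one idempotent, then $\dim\LL e\le2n$. If moreover $v=\phi(e)$ has nonzero trace, then $v\notin[V,v]$. So $\dim[V,v]<2n$, which means that $v\in\RR$. The multiples of these idempotents are dense in the irreducible variety of matrices of rank at most one. Hence $\phi$ maps this variety into $\RR$.

Since $n\ge3$, for $v\in\RR$ there is a unique scalar $\lambda(v)$ such that $v-\lambda(v)1$ has rank at most one. We claim that $\lambda$ is linear on every linear subspace contained in $\RR$. Otherwise there are $r=uw^T$ and $r'=u'w'^T$ such that $r+r'$ has rank two and $r+tr'\in\RR$ for all $t\in K$. For $t\ne0$, the rank two matrix $r+tr'$ then has a nonzero eigenvalue whose eigenspace has dimension $n-1\ge2$. It therefore acts as a nonzero scalar on its range $\langle u,u'\rangle$. In the basis $u,u'$, however, the first row of this restriction is independent of $t$, while the second is proportional to $t$. This proves the claim.

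It follows that $\lambda(\phi(uw^T))$ is bilinear in $u$ and $w$, and so equals $\ell(uw^T)$ for a linear functional $\ell$. The map $\psi=\phi-\ell(\cdot)1$ sends rank one matrices to matrices of rank at most one. It kills none of them, because $\phi^{-1}(K1)=K1$. By Westwick's theorem \cite{Wes}, a linear map on $M_n(K)$ that sends rank one matrices to rank one matrices has the form $x\mapsto axb$ or $x\mapsto ax^Tb$ with $a,b$ invertible. As $\psi(1)=ab$ is scalar, $\phi$ is standard.
\end{proof}

From now on $e=e_{nn}$ and $B=(1-e)V(1-e)\cong M_m(K)$. Write
$$f=\sum_sf_sx_s,\qquad f_s=\sum_{j\ne s}f_{js}x_j.$$
For $\delta\in\LL$ define
$$D(a)=(1-e)\bigl(\delta(a)+a\delta(e)\bigr)e\qquad(a\in B).$$
We identify the values of $D$ with columns in $K^m$.

A tuple with $e$ in position $s$ and elements $a_j\in B$ elsewhere is null. Two blocks of the corresponding relation \eqref{der} give
\begin{gather}
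f\bigl(a_1,\dots,(1-e)\delta(e)(1-e),\dots,a_d\bigr)=0,\label{corner}\\
\sum_{j\ne s}f_{js}(a)D(a_j)=0.\label{col1}
\end{gather}
To obtain \eqref{corner}, multiply by $1-e$ on both sides, which kills every product containing the factor $e$. To obtain \eqref{col1}, multiply by $1-e$ on the left and by $e$ on the right. Only the products ending in $\delta(e)$ or in $\delta(a_j)e$ survive. If $f$ is an identity of $B$, then every tuple in $B^d$ is null, and we similarly get
\begin{equation}\label{col0}
\sum_jf_j(a)D(a_j)=0.
\end{equation}

\begin{lemma}\label{generic}
If $f$ is not an identity of $M_m$, then \eqref{T} holds.
\end{lemma}

\begin{proof}
By \eqref{corner} and Lemma \ref{rad}, $(1-e)\delta(e)(1-e)$ is a multiple of $1-e$. Since $\LL$ is $G$-invariant, the second part of \eqref{T} follows.

Applying that part to a rank one idempotent $uw^T\in B$ gives $D(uw^T)\in Ku$. By density this holds for all $u,w\in K^m$. Hence $D(a)=av$ for a fixed $v\in K^m$, and \eqref{col1} reads $f_s(a)v=0$. If $v\ne0$, then conjugating the $a_j$ shows that every $f_s$ vanishes on $B$, and so does $f$. Therefore $v=0$, and in particular
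$$(1-e)\delta(1)e=D(1-e)=0.$$
By $G$-invariance this is true for every rank one idempotent, so $\delta(1)$ is scalar.
\end{proof}

\subsection{Identities of $M_{n-1}$}

In this subsection $f$ is an identity of $M_m$, and we assume that
\begin{equation}\label{border}
\begin{gathered}
d=2n-2\ \text{ and }\ n\ge4,\qquad\text{or}\\
d\in\{2n-2,\,2n-1\}\ \text{ and }\ \chr F\nmid2n.
\end{gathered}
\end{equation}
Staircases now pass through all $n$ vertices, and split tuples are null.

\begin{lemma}\label{small}
All weights of $\LL$ are small.
\end{lemma}

\begin{proof}
Let $\delta\in\LL$ have weight $\ep_i+\ep_j-\ep_k-\ep_l$, where $\{i,j\}\cap\{k,l\}=\emptyset$. Then $\delta$ kills all matrix units other than $e_{ki},e_{kj},e_{li},e_{lj}$, and $\delta(e_{ki})=ce_{jl}$. By symmetry it suffices to show that $c=0$.

Take a staircase whose first step is $e_{jl}$, arranged so that $f$ is nonzero on it, and replace this step by $e_{ki}$. We shall order the vertices so that the new tuple is null and only the entry $e_{ki}$ contributes to \eqref{der}. This forces $c=0$. There are three cases, each available when $n\ge4$.
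\begin{itemize}
\item If $i=j$, let the last vertex be some $t\notin\{j,k,l\}$. The new tuple has weight $\ep_k+\ep_l-\ep_j-\ep_t$, which is not small, and $\delta$ kills its other entries.
\item If $i\ne j$ and $k=l$, use an order $j,l,t,i,\dots$. The new tuple is split, since $j$ is isolated, and $\delta$ kills its other entries.
\item If $i\ne j$ and $k\ne l$, use the order $j,l,i,k,\dots$. The new tuple is again split. The only other possible contribution replaces $e_{li}$ by $e_{jk}$. It vanishes because $l$ is then isolated.
\end{itemize}

Now let $n=3$, so that $\chr F\ne2,3$. The first case still excludes the weights $2\ep_i-2\ep_k$. After permuting the indices, and if necessary transposing all matrices and reversing the monomials of $f$, we may assume that $\delta\ne0$ has weight $2\ep_3-\ep_1-\ep_2$. The commutator $[\ad e_{21},\delta]$ has weight $2\ep_3-2\ep_1$, so it vanishes. Up to a scalar, this gives $\delta(e_{13})=e_{32}$ and $\delta(e_{23})=-e_{31}$. Thus $\delta$ sends a column $u\in K^2$, placed in the third column, to the row $u^TJ$, placed in the third row, where $J=e_{12}-e_{21}$.

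A tuple with such columns $u,u'$ in positions $s,t$, and with its other entries in $B\cup\{e_{33}\}$, is null. Hence
\begin{equation}\label{three}
f(\dots,u^TJ,\dots,u',\dots)+f(\dots,u,\dots,u'^TJ,\dots)=0.
\end{equation}
If $d=4$, we may take $f=s_4$. Let $u,u'$ be the standard basis of $K^2$ and let the other entries be $a,a'\in B$. The $B$-block of \eqref{three} then reads $3[a,a']=0$, a contradiction.

Let $d=5$, and let $x_sg_{st}x_t$ be the part of $f$ that begins with $x_s$ and ends with $x_t$. With the other entries in $B$, the $(3,3)$ entry of \eqref{three} gives
$$g_{st}=\adj(g_{ts})=\tr(g_{ts})1-g_{ts}\qquad\text{on }M_2.$$
Substituting a staircase shows that $g_{st}+g_{ts}$ is the zero polynomial, so $\tr g_{ts}=0$ on $M_2$. Substituting $e_{11},e_{12},e_{21}$, we obtain
\begin{equation}\label{cyc}
\lambda_{12345}+\lambda_{13425}+\lambda_{14235}=0,
\end{equation}
and likewise after any renaming of the variables.

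Next put $u=u'=(1,0)^T$, and put $e_{33}$ in position $r$. Let $h(y,\cdot,\cdot)$ be obtained from the monomials of $f$ that contain $x_tx_rx_s$ or $x_sx_rx_t$ by replacing this factor by $y$. The $B$-block of \eqref{three} says that $h(e_{12},a,a')=0$ for all $a,a'\in B$. Substituting the pairs $(e_{11},e_{22})$ and $(e_{21},e_{11})$, in both orders, shows that $h=0$.

Thus $\lambda_\sigma$ changes sign when two letters at distance two are exchanged. So $\sgn(\sigma)\lambda_\sigma=c_{\{\sigma(2),\sigma(4)\}}$ depends only on the indicated pair. By \eqref{cyc}, $c_{\{i,j\}}+c_{\{j,k\}}+c_{\{i,k\}}=0$ for all distinct $i,j,k$. The four such relations on $\{i,j,k,l\}$ give $2c_{\{i,j\}}=2c_{\{k,l\}}$. As there are five indices, all the $c$'s are equal to one scalar $c$, and $3c=0$. Hence $f=0$, a contradiction.
\end{proof}

\begin{lemma}\label{shape}
Modulo $K\ad e_{ij}$, every element of $\LL$ of weight $\ep_i-\ep_j$, $i\ne j$, has the form
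$$\delta_{ij}(x)=\kappa e_{ij}x+\beta\tr(x)e_{ij}+\gamma x_{ji}1,$$
where
\begin{equation}\label{rel}
\kappa\beta+\gamma(\kappa+n\beta)=0.
\end{equation}
The maps $\delta_{ij}$ with the same $\kappa,\beta,\gamma$ lie in $\LL$ for all $i\ne j$.
\end{lemma}

\begin{proof}
Let $\delta$ be such an element. Write $\delta(e_{kk})=\alpha_ke_{ij}$ and $\delta(e_{ji})=\operatorname{diag}(h_1,\dots,h_n)$. By Lemma \ref{small}, $\delta$ commutes with $\ad e_{pq}$ whenever $p\ne q$, $p\ne j$ and $q\ne i$. For $k\ne i,j$, apply this with $e_{kj}$ and $e_{ik}$ to the matrix $e_{ji}$. We get
$$\delta(e_{ki})=(h_j-h_k)e_{kj},\qquad\delta(e_{jk})=(h_i-h_k)e_{ik}.$$
Applying it to $[e_{ik},e_{ki}]$, $[e_{kj},e_{jk}]$ and $[e_{kl},e_{lk}]$, where $l\ne i,j,k$, gives
$$\alpha_i-\alpha_k=h_j-h_k,\qquad\alpha_j-\alpha_k=h_i-h_k,\qquad\alpha_k=\alpha_l.$$
So $\beta=\alpha_k$ and $\gamma=h_k$ do not depend on $k$. The remaining matrix units are killed for reasons of weight. Therefore
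$$\delta(x)=(h_i-\gamma)e_{ij}x+(h_j-\gamma)xe_{ij}+\beta\tr(x)e_{ij}+\gamma x_{ji}1,$$
which has the required form modulo $\ad e_{ij}$. Conjugation by permutation matrices yields the other maps $\delta_{ij}$. Finally, $[\delta_{12},\delta_{13}]=0$ by Lemma \ref{small}. Evaluating this commutator at $e_{31}$ gives \eqref{rel}.
\end{proof}

\begin{lemma}\label{alt}
If $d=2n-1$ and $\kappa+n\beta\ne0$ in Lemma \ref{shape}, then $f$ is a multiple of $s_{2n-1}$.
\end{lemma}

\begin{proof}
Put $y_v=e_{v,v+1}$ and $h_v=e_{11}+\dots+e_{vv}$ for $1\le v\le m$. For a diagonal matrix $z$ set
$$\omega_v(z)=z_v-z_{v+1},\qquad\alpha_v(z)=\kappa z_{v+1}+\beta\tr z.$$
Then $-\ad y_v$ and $\delta_{v,v+1}$ send $z$ to $\omega_v(z)y_v$ and $\alpha_v(z)y_v$, respectively. Note that $\alpha_v(1)\ne0$.

Consider a tuple consisting of the $y_u$ with $u\ne v$, together with $n+1$ diagonal matrices $z^{(s)}$. It is split. In \eqref{der} for either of the two maps, the terms in which some $y_u$ is changed vanish, since $v$ or $v+1$ is then isolated. Hence
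\begin{equation}\label{kos}
\sum_s\xi(z^{(s)})\,f(\dots,y_v,\dots)=0\qquad(\xi=\omega_v\text{ or }\xi=\alpha_v),
\end{equation}
where in the $s$th term $y_v$ replaces $z^{(s)}$.

Call a tuple \emph{complete} if it consists of $y_1,\dots,y_m$ and $n$ diagonal matrices. By \eqref{kos}, $f$ vanishes on a complete tuple whose diagonal entries all lie in $\ker\omega_u$ for some $u$, or all lie in $\ker\alpha_u$ for some $u$.

Let $\mu(\pi)$ be the value of $f$ on the arrangement $\pi$ of $y_1,\dots,y_m,h_1,\dots,h_m,1$. Adding a multiple of $1$ to $h_u$ does not change $\mu$, because the additional terms have all their diagonal entries in $\ker\omega_u$. For a fixed $v$, we can thus replace each $h_u$ by a matrix $h'_u\in(h_u+K1)\cap\ker\alpha_v$.

Apply \eqref{kos} with $\xi=\alpha_v$ to the list $1,1,h'_1,\dots,h'_m$. It shows that $\mu$ changes sign when $y_v$ and $1$ are exchanged. Apply it with $\xi=\omega_v$ to the list $1,h_1,\dots,h_m,h_v$. It shows the same for $y_v$ and $h_v$. As $v$ varies, these transpositions generate $S_{2n-1}$, so $\mu$ is a multiple of the sign.

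Now expand the diagonal entries of a complete tuple in the basis $1,h'_1,\dots,h'_m$. A term vanishes unless each basis element occurs in it, necessarily exactly once. Consequently, permuting the entries of any complete tuple multiplies $f$ by the sign of the permutation. Applied to the staircase, this gives $\lambda_\sigma=\sgn(\sigma)\lambda_{\rm id}$.
\end{proof}

\begin{lemma}\label{borderT}
Under the assumption \eqref{border}, condition \eqref{T} holds.
\end{lemma}

\begin{proof}
It suffices to show that $\kappa=\beta=0$ in Lemma \ref{shape}. Indeed, the $(i,j)$ entry of $\delta(1)$ or of $\delta(e_{kk})$, for distinct $i,j,k$, comes from the component of $\delta\in\LL$ of weight $\ep_i-\ep_j$, and so it then vanishes. Thus $\delta(1)$ and $(1-e)\delta(e)(1-e)$ are diagonal for all $\delta\in\LL$. By $G$-invariance they are multiples of $1$ and $1-e$, respectively.

Suppose first that $f$ is not a multiple of $s_d$. Then $d=2n-1$, so $n\ne0$ in $F$. Lemma \ref{alt} gives $\kappa=-n\beta$, and \eqref{rel} gives $n\beta^2=0$. Hence $\kappa=\beta=0$.

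Now let $f=s_d$. For $\delta=\delta_{1n}$ we have
$$D(a)=\beta\tr(a)e_{1n}+(\kappa+\beta)ae_{1n}.$$
Use \eqref{col0} if $d=2m$, and \eqref{col1} if $d=2m+1$. In both cases the coefficients of the $D(a_j)$ are $\pm s_{2m-1}$, and the terms involving $\kappa+\beta$ add up to a multiple of $s_{2m}(a)e_{1n}=0$. Choose one $a_j$ of trace $1$ and the others of trace $0$. We find that $\beta s_{2m-1}(a)_{11}=0$ for all tuples $a$ of trace zero matrices in $B$.

The form \eqref{path}, with $r=m$, is not a multiple of the trace. For $m\ge3$ that would require $2=-2=\pm1$, and for $m=2$ it would require $\chr F=3$, which is excluded. Therefore $\beta=0$. If $d=2m$, then \eqref{col1} now reads $\kappa s_{2m-1}(a)e_{1n}=0$ on $B$, whence $\kappa=0$.

Finally, let $d=2n-1$, so that $\chr F\ne2$, and suppose that $\kappa\ne0$. By \eqref{rel} we have $\gamma=0$, so $L:x\mapsto e_{21}x$ lies in $\LL$. The tuple
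$$e_{11},\ e_{12},\ e_{13},\ e_{22},\ e_{32},\qquad e_{k,k+1},\ e_{k+1,k}\quad(3\le k<n)$$
has weight $2\ep_1-2\ep_2$ and is therefore null. Apply $L^{(d)}$ twice. The terms in which $e_{12}$ is changed contain $e_{22}$ twice, so $s_{2n-1}$ vanishes on them. What remains is twice the value of $s_{2n-1}$ on an arrangement of the tuple in \eqref{path}, with $r=n$ and $z=e_{22}$. Its $(1,1)$ entry is $\pm4\ne0$, a contradiction.
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $F$ be a field with more than two elements, let $n\ge3$, and let $f$ be a nonzero multilinear polynomial of degree $d\ge2$. Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $f$ is not an identity of $M_{n-1}(F)$, as is always the case if $d\le2n-3$;
\item[(b)] $d\le2n-2$ and $n\ge4$;
\item[(c)] $d\le2n-1$ and $\chr F\nmid2n$.
\end{enumerate}
Then every bijective linear map on $M_n(F)$ that preserves zeros of $f$ is standard.
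\end{theorem}

\begin{proof}
If (a) holds, then \eqref{T} follows from Lemma \ref{generic}. Otherwise $d\ge2n-2$, so (b) or (c) gives \eqref{border}, and \eqref{T} follows from Lemma \ref{borderT}. Now apply Lemma \ref{rigid}.
\end{proof}

\subsection{Higher degrees}

Let $\chr F=0$ and $n\ge5$. Denote by $SO(n^2-1)$ the group of linear maps on $V$ of determinant $1$ that fix $1$ and preserve the form $\tr(xy)$. We use the following consequence of \cite[Theorems A and B]{PD}, which is also the basis of \cite{ABSV}.

\emph{Let $H$ be a connected closed subgroup of $SL(V)$ that contains all inner automorphisms and leaves $K1$ invariant. Then either $H$ contains $SO(n^2-1)$, or the normalizer of $H$ in $GL(V)$ consists of standard maps.}

\begin{theorem}\label{quad}
Let $\chr F=0$ and $n\ge5$. Let $f$ be a multilinear polynomial of degree $2\le d\le(n-1)^2$ that is not an identity of $M_n(F)$. If a bijective linear map $\phi$ on $M_n(F)$ preserves zeros of $f$ and $\phi(1)\in F1$, then $\phi$ is standard.
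\end{theorem}

\begin{proof}
By Theorem \ref{main} we may assume that $f$ is an identity of $M_{n-1}$. Let $H$ be the identity component of the group of all $\psi\in SL(V)$ with $\psi^{\otimes d}Z=Z$ and $\psi(1)\in K1$. It is normalized by $\phi$, and it contains the inner automorphisms by Lemma \ref{inv}. So it is enough to exclude $SO(n^2-1)\subseteq H$.

For a generic tuple $(a_1,\dots,a_d)\in V^d$, the trace zero parts of the $a_s$ span a nondegenerate subspace $U$ of dimension $d$. The trace zero matrices in $B\oplus Ke$ form a nondegenerate subspace of dimension $(n-1)^2\ge d$. By Witt's theorem, some isometry of the space of trace zero matrices maps $U$ into this subspace. Composing it, if necessary, with a reflection that fixes $U$ pointwise, we may assume that it has determinant $1$.

Thus an element of $SO(n^2-1)$ carries our tuple to a split one. If $SO(n^2-1)\subseteq H$, then a generic tuple is null, and $f$ is an identity of $M_n$. This is a contradiction.
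\end{proof}

\begin{corollary}
In Theorem \ref{quad}, the assumption on $\phi(1)$ can be omitted if $f$ vanishes whenever one of its arguments is $1$. This applies, in particular, to Lie polynomials.
\end{corollary}

\begin{proof}
Since $\phi$ is surjective, $f$ vanishes whenever one of its arguments is $\phi(1)$. By Lemma \ref{rad}, $\phi(1)$ is scalar.
\end{proof}

\section{Nonbijective maps}

Any map on whose range $f$ vanishes preserves zeros of $f$. For $f=x_1x_2-x_2x_1$, the alternative between such maps and standard ones is the subject of \cite{BrSe}. We establish this alternative for every $f$ with $3\le d<n$.

Let $N$ be the space of $d$-linear forms on $V$ that vanish on all null tuples. It contains the entries of $f$, and it is a $G$-module by Lemma \ref{inv}.

\begin{lemma}\label{forms}
Let $3\le d<n$ and $0\ne g\in N$.
\begin{enumerate}
\item[(i)] If $g$ vanishes whenever one of its arguments lies in a subspace $C$, then $\dim C\le2$.
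\item[(ii)] The form $g$ does not vanish on $W^d$ for any subspace $W$ of codimension $2$.
\end{enumerate}
\end{lemma}

\begin{proof}
The counterexamples $(Kg,C)$ with $\dim C=3$ form a projective variety on which $G$ acts, and so do the counterexamples $(Kg,W)$. By Borel's fixed point theorem, we may assume that $Kg$ and $C$, respectively $Kg$ and $W$, are invariant under the upper triangular group.

The weight of $g$ is then small and dominant. If it is $0$, then $g$ is $G$-invariant and is supported on closed walks. Otherwise $g$ is supported on walks from $n$ to $1$. In that case it is fixed by the upper unitriangular group and by $GL_{n-2}(K)$ acting on the indices $2,\dots,n-1$.

Let $\Gamma$ be a graph, and let $w$ be a vertex that does not occur in it. Suppose that $g$ is killed by $\ad e_{vw}$, and move the tail of one edge of $\Gamma$ from $v$ to $w$. Applying $\ad e_{vw}$ to the resulting tuple gives
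\begin{equation}\label{move}
g(\Gamma)=\sum g(\Gamma'),
\end{equation}
where the $\Gamma'$ arise by moving, in addition, the head of one edge from $v$ to $w$. If $g$ is killed by $\ad e_{wv}$, then the same holds with heads and tails exchanged.

Choose $\Gamma$ with $g(\Gamma)\ne0$ and with as many vertices as possible. Suppose that some vertex $v$ carries at least three ends of edges. Since $d<n$, there is an unused vertex $w$. Then \eqref{move}, in its second version if $v=n$, produces a graph with more vertices on which $g$ is nonzero. This is impossible, so $\Gamma$ is a simple cycle or a simple path. By permuting vertices, we see that $g$ is nonzero on some arrangement of every simple cycle of length $d$ in the first case, and of every simple path of length $d$ from $n$ to $1$ in the second.

A subspace invariant under the upper triangular group is spanned by diagonal matrices and matrix units. With $e_{ij}$, $i\ne j$, it contains all $e_{i'j'}$ with $i'\le i$, $j'\ge j$ and $i'\ne j'$. With a nonscalar diagonal matrix it contains some $e_{k,k+1}$.

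(i) It follows that $C$ contains $e_{1,n-1}$ or $e_{2n}$. Each of these edges lies on a simple cycle of length $d$, which settles the first case. In the second case apply \eqref{move}, with $v=1$, to a walk
$$n\to1\to n-1\to\dots\to1$$
of length $d$ in which only the vertex $1$ is repeated. One of the two graphs $\Gamma'$ is a simple path from $n$ to $1$, and the other is disconnected. So $g$ is nonzero on a tuple containing $e_{1,n-1}$. The walk $n\to\dots\to2\to n\to1$ deals with $e_{2n}$ in the same way.

(ii) Since $n\ge4$, the orthogonal complement of $W$ for the trace form lies in $\langle1,e_{1n},e_{1,n-1},e_{2n}\rangle$. Thus $W$ contains all $e_{ij}$, $i\ne j$, except possibly $e_{n1}$, $e_{n-1,1}$ and $e_{n2}$. These three edges are avoided by the cycle $d\to d-1\to\dots\to1\to d$. They are also avoided by any simple path of length $d$ that begins with $n\to n-1$ and ends with $2\to1$.
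\end{proof}

\begin{theorem}\label{nonbij}
Let $F$ be a field with more than two elements, and let $f$ be a nonzero multilinear polynomial of degree $d$ with $3\le d<n$. If a linear map $\phi$ on $M_n(F)$ preserves zeros of $f$, then either $f$ vanishes on the range of $\phi$, or $\phi$ is standard.
\end{theorem}

\begin{proof}
Composition with $\phi^{\otimes d}$ defines a linear map $\phi^*:N\to N$. Assume that $f$ does not vanish on the range of $\phi$, so that $\phi^*\ne0$. By Lemma \ref{forms}(i), $\dim\ker\phi\le2$. By Lemma \ref{forms}(ii), $\phi^*$ is then injective, and hence $\phi^*N=N$.

Consequently, every form in $N$ vanishes whenever one of its arguments lies in $\ker\phi$. By Lemma \ref{rad}, $\ker\phi\subseteq K1$. If $\phi$ is injective, we apply Theorem \ref{main}(a).

Let $\ker\phi=K1$. Then all forms in $N$ vanish whenever an argument is $1$. If $\phi(c)=1$ for some $c$, then all forms in $\phi^*N=N$ vanish whenever an argument is $c$. Lemma \ref{rad} makes $c$ scalar, which contradicts $\phi(c)=1$. So $1$ is not in the range of $\phi$, and the map $x\mapsto\phi(x)+x_{11}1$ is bijective. It preserves zeros of $f$, and is therefore standard by Theorem \ref{main}(a). Then so is $\phi$.
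\end{proof}

\section{Some exceptional polynomials}

\subsection{Symmetric polynomials in characteristic $p$}

\begin{theorem}\label{charp}
Let $\chr F=p>0$, $n\ge2$ and $d=pn-1$. The polynomial $f=\sum_{\sigma\in S_d}x_{\sigma(1)}\cdots x_{\sigma(d)}$ is not an identity of $M_n(F)$, and
$$f(ax_1b,\dots,ax_db)=\det(ab)^p\,b^{-1}f(x_1,\dots,x_d)\,a^{-1}$$
for all $x_s\in M_n(F)$ and all $a,b\in GL_n(F)$.
\end{theorem}

\begin{proof}
Take $e_{12},\dots,e_{n-1,n}$ together with $p-1$ copies of each $e_{ii}$. On this tuple $f$ has the value $((p-1)!)^ne_{1n}\ne0$.

Let $X=\sum t_sx_s$, where the $t_s$ commute and $t_s^2=0$. Then $X^d=t_1\cdots t_d\,f(x_1,\dots,x_d)$. We have
$$\adj X=\pm(X^{n-1}+c_1X^{n-2}+\dots+c_{n-1}1),$$
where the $c_i$ are coefficients of the characteristic polynomial. They have no constant term as polynomials in the $t_s$, so $c_i^p=0$. Therefore $(\adj X)^p=\pm X^{p(n-1)}$, and
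$$X^{pn-1}=\pm(\adj X)^pX^{p-1}=\pm\det(X)^{p-1}\adj X.$$
The right-hand side transforms as claimed under $X\mapsto aXb$.
\end{proof}

Thus $x\mapsto ax$ preserves zeros of $f$ for every invertible $a$. This map is not standard unless $a$ is scalar. For $p=2$ the polynomial is $s_{2n-1}$. Hence, for every $n\ge4$, the bound in Theorem \ref{main}(b) cannot be increased, and characteristic $2$ must be excluded in (c).

\subsection{The polynomial $s_4$ in characteristic $3$}

We use the Grassmann algebra technique of Rosset \cite{Ros}; see also \cite{BPS}. Let $X=\sum_{i=0}^4\xi_ix_i$, where the $\xi_i$ anticommute and the $x_i$ are generic $3\times3$ matrices over $\mathbb Q$. The matrix $Y=X^2$ has commuting entries, and $\tr Y^k=0$ for $k\ge1$. Differentiating the Cayley--Hamilton identity at $Y$ gives
$$Y^2z+YzY+zY^2=\tr(z)Y^2+\tr(zY)Y+\tr(zY^2)1.$$
Taking $z=\eta X$, with a further anticommuting variable $\eta$, we get
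$$3X^5=\tr(X)X^4+\tr(X^3)X^2+\tr(X^5)1.$$
The coefficients of $\tr(X^3)$ are divisible by $3$, and $\tr s_5(x_0,\dots,x_4)=5\tr(x_0s_4(x_1,\dots,x_4))$. So in characteristic $3$ we have
$$\sum_{i=0}^4(-1)^i\tr(x_i)\,s_4(x_0,\dots,\widehat{x_i},\dots,x_4)=\tr\bigl(x_0s_4(x_1,\dots,x_4)\bigr)1.$$
Put $x_0=e_{23}$ and $\phi(x)=x+\tr(x)e_{23}$. Since $s_4$ is alternating, the last identity becomes
$$s_4(\phi(x_1),\dots,\phi(x_4))=s_4(x_1,\dots,x_4)-\tr\bigl(e_{23}s_4(x_1,\dots,x_4)\bigr)1.$$
Thus $\phi$ is a bijective map on $M_3(F)$ that fixes $1$ and preserves zeros of $s_4$. It is not standard, because $\phi(e_{11})\notin\RR$. So the condition $n\ge4$ in Theorem \ref{main}(b) is needed. The example also shows that the theorem of \cite{ABSV} fails in characteristic $3$, even with all its other assumptions in force.

\subsection{Regev's polynomial}

Let $\chr F=0$. Write the variables $x_1,\dots,x_{n^2}$ and $y_1,\dots,y_{n^2}$ in interlaced blocks of lengths $1,1,3,3,\dots,2n-1,2n-1$, and alternate this monomial separately in the $x$'s and in the $y$'s. Formanek \cite{For} proved that the resulting polynomial $f$, of degree $2n^2$, is not an identity of $M_n(F)$.

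Being alternating in two sets of $n^2$ variables, $f$ equals a fixed nonzero matrix times the product of the two determinants of coordinates. Hence \emph{every} linear map preserves its zeros. For $n\ge5$, the least degree in which the conclusion of Theorem \ref{quad} fails therefore lies between $(n-1)^2+1$ and $2n^2$.

We have not determined this degree exactly. Nor do we know whether the assumption on $\phi(1)$ is needed in Theorem \ref{quad}, or whether Theorem \ref{nonbij} extends to $n\le d\le2n-3$. In the range $d<2n$, $n\ge3$, the bijective maps that we leave unclassified are those over the field with two elements, and those for identities of $M_{n-1}$ when $\chr F\mid2n$ and either $d=2n-1$ or $(n,d)=(3,4)$.

\begin{thebibliography}{99}

\bibitem{ABSV} J. Alaminos, M. Bre\v sar, \v S. \v Spenko, A.\,R. Villena, Maps preserving zeros of a polynomial, arXiv:1204.5215.

\bibitem{AL} S.\,A. Amitsur, J. Levitzki, Minimal identities for algebras, \emph{Proc. Amer. Math. Soc.} \textbf{1} (1950), 449--463.

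\bibitem{BBFI} \v Z. Bajuk, M. Bre\v sar, P. Fagundes, A. Ioppolo, $f$-zpd algebras and a multilinear Nullstellensatz, arXiv:2310.15038.

\bibitem{Bor} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{BPS} M. Bre\v sar, C. Procesi, \v S. \v Spenko, Quasi-identities on matrices and the Cayley--Hamilton polynomial, arXiv:1212.4597.

\bibitem{BrSe} M. Bre\v sar, P. \v Semrl, Commutativity preserving linear maps on central simple algebras, \emph{J. Algebra} \textbf{284} (2005), 102--110.

\bibitem{BSp} M. Bre\v sar, \v S. \v Spenko, On Lie and associative algebras containing inner derivations, \emph{Linear Algebra Appl.} \textbf{437} (2012), 648--658.

\bibitem{CFL} M.\,A. Chebotar, Y. Fong, P.-H. Lee, On maps preserving zeros of the polynomial $xy-yx^*$, \emph{Linear Algebra Appl.} \textbf{408} (2005), 230--243.

\bibitem{For} E. Formanek, A conjecture of Regev about the Capelli polynomial, \emph{J. Algebra} \textbf{109} (1987), 93--114.

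\bibitem{Gur} R.\,M. Guralnick, Invertible preservers and algebraic groups II, \emph{Linear Multilinear Algebra} \textbf{43} (1997), 221--255.

\bibitem{GK} A.\,E. Guterman, B. Kuzma, Preserving zeros of a polynomial, arXiv:0706.2081.

\bibitem{PD} V.\,P. Platonov, D.\,\v Z. \DJ okovi\'c, Linear preserver problems and algebraic groups, \emph{Math. Ann.} \textbf{303} (1995), 165--184.

\bibitem{Ros} S. Rosset, A new proof of the Amitsur--Levitski identity, \emph{Israel J. Math.} \textbf{23} (1976), 187--188.

\bibitem{Wes} R. Westwick, Transformations on tensor spaces, \emph{Pacific J. Math.} \textbf{23} (1967), 613--620.

\end{thebibliography}

\end{document}
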